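\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
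\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\title{Strong well-posedness for cyclic catalytic reaction--diffusion SPDEs
without a drift--covariance gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider cyclic catalytic reaction--diffusion systems on an interval, driven
by spatially colored noise. Xiong and Xu proved strong well-posedness when the
mutation rate from each catalyst to its reactant exceeds one quarter of the
noise variance by a fixed amount. We remove this comparison for covariances that
are positive near the diagonal and initial states in which no type vanishes at
the same point as its catalyst. For two types, all mutation and immigration
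rates are allowed, including zero. For more types, a qualitative supply
condition is enough; it holds, for example, under arbitrarily small uniformly
positive immigration. For arbitrary covariances and initial states we reach the
critical constant $1/4$. The main tool is a convex distance whose regularization
scale grows with the accumulated difference of the two solutions. The quadratic
variation of this distance controls the difference of their square roots. The
same argument proves pathwise uniqueness for super-Markov chain equations with
locally Lipschitz coefficients.
\end{abstract}

\section{Introduction}\label{sec:intro}

A catalytic branching population reproduces at a rate set by the local density
of a second population. Two types that catalyze each other form the model of
Dawson and Perkins \cite{DP98}. Fleischmann and Xiong \cite{FX} arranged $K$
types in a cycle. The noise coefficient of type $i$ is then
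$\sqrt{u_iu_{i+1}}$, which is non-Lipschitz in two different coordinates.

Pathwise uniqueness is only partly understood even for the spaceless system
\begin{equation}\label{eq:sde-cyclic}
 \dd X_i=b_i(X)\dd t+\sqrt{\gamma_i(X)X_iX_{i+1}}\dd B_i,\qquad i=1,\dots,K .
\end{equation}
Dawson, Fleischmann and Xiong \cite{DFX} proved it for constant $\gamma_i$ and a
diagonal linear drift, where zero is absorbing; see He \cite{He} for an
extension. Xiong and Xu treated $K=2$ with constant $\gamma_i$ and affine drift
\cite{XXtwo}. In \cite{XXsde} they treated general $K$ when, among other
hypotheses, the inward part of $b_i$ is at least $\gamma_iX_{i+1}/4$.

Uniqueness in law is known more widely. Dawson and Perkins \cite{DP06} and Kliem
\cite{Kliem} proved it for catalytic networks, on the set of states where no
reactant vanishes together with its catalysts. For the super-Markov chain
equation
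\begin{equation}\label{eq:sde-smc}
 \dd X_i=b_i(X)\dd t+\sqrt{\gamma_i(X)X_i}\dd B_i,\qquad \gamma_i>0,
\end{equation}
it is due to Athreya, Barlow, Bass and Perkins \cite{ABBP} and to Bass and
Perkins \cite{BP}. As recalled in \cite{XXsde}, DeBlassie \cite{DeB} posed
pathwise uniqueness for \eqref{eq:sde-smc} as an open problem.

For a single stochastic heat equation with square-root coefficient, the answer
depends on the noise. Pathwise uniqueness holds for sufficiently regular colored
noise, by Mytnik, Perkins and Sturm \cite{MPS}. It fails for white noise, even
among nonnegative solutions, by recent work of Li and Sun \cite{LS}. The positive
result uses the fact that the coefficient depends on the unknown of its own
equation only. That structure is absent in a catalytic system.

Our subject is the system
\begin{equation}\label{eq:spde}
 \dd u_i=\Bigl[\tfrac12\Delta_Nu_i+\sum_{j=1}^Kq_{ij}(x)u_j+\theta_i(x)\Bigr]\dd t
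 +\sqrt{u_iu_{i+1}}\sum_{m\ge1}\sigma_{im}(x)\dd\beta_{im}
\end{equation}
on $(0,1)$, with Neumann boundary conditions and indices taken modulo $K$. The
mutation rates $q_{ij}$, $i\ne j$, and the immigration rates $\theta_i$ are
nonnegative, and the $\beta_{im}$ are independent Brownian motions. Put
$\lambda_i=\sum_m\sigma_{im}^2$. The main theorem of Xiong and Xu \cite{XX}
states that \eqref{eq:spde} is strongly well posed under the strict gap
\begin{equation}\label{eq:strict}
 q_{i,i+1}-\tfrac14\lambda_i\ge\delta_*>0,\qquad i=1,\dots,K .
\end{equation}
If the catalyst is frozen, the threshold corresponds to a squared Bessel process
of dimension one. Condition \eqref{eq:strict} excludes weak mutation, and in
particular the mutually catalytic equation with no drift. We prove strong
well-posedness below this threshold.

The argument has three stages. Let $u,v$ be solutions with the same noise and
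initial state, and put $w=u-v$ and $g_i=\sqrt{u_i}-\sqrt{v_i}$. First, in one
space dimension the heat semigroup bounds $w$ in $L^2_tL^2_x$ by $g$ in
$L^2_tL^1_x$, with a constant that is small on short time intervals. Second, we
prove the reverse bound, in moments of order $1/2$, by applying It\^o's formula to
\begin{equation}\label{eq:idea}
 \sqrt{(u_i-v_i)^2+\mu_t^2(u_i+v_i)^2},\qquad
 \mu_t^2=\int_0^t\|w(s)\|_{L^2}^2\dd s .
\end{equation}
The drift of this quantity accumulates to at most $C\mu_t$, whatever the mutation
rates are. Since the quantity is nonnegative, its martingale part is also of
order $\mu_t$. The integrand of that martingale is, up to harmless errors, a
positive multiple of $|g_i|$. The two bounds together force $w=0$, as long as no
type vanishes at the same point as its catalyst. We call such a state a corner.
Third, negative moments show that corners are not reached.

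Several ingredients come from earlier work. Smoothing $|u_i-v_i|$ is the method
of Yamada and Watanabe \cite{YW}. Moments of order less than one and Lenglart's
inequality \cite{Len} are used here as in the stochastic Gronwall lemma
\cite{Sch}. The corner-free state space, and its invariance in finite dimensions,
appear in \cite[Lemma~5]{DP06}. Deducing positivity from a negative moment and
H\"older continuity is familiar from thin-film equations \cite{BF}. The Hellinger
identities in Section~\ref{sec:hellinger} are those of \cite{XX}, and the
critical constant was reached for the spaceless system in \cite{XXsde}. To our
knowledge, the distance \eqref{eq:idea} and the use of its quadratic variation
are new.

The results are as follows. Theorem~\ref{thm:local} gives pathwise uniqueness up
to the first corner, for any locally Lipschitz drift and a general class of
catalysts. Theorem~\ref{thm:corner} rules out corners under a supply condition,
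which is empty for $K=2$. Theorem~\ref{thm:hellinger} extends the Hellinger
estimate of \cite{XX} to $\delta_*=0$, with the optimal exponential rate. They
combine into Theorem~\ref{thm:main}, whose first alternative contains the main
theorem of \cite{XX} and whose second alternative has no gap condition.
Corollary~\ref{cor:sde} settles pathwise uniqueness for \eqref{eq:sde-smc} with
locally Lipschitz coefficients. Some cases below the threshold remain open: we do
not treat initial states that contain a corner or covariances that degenerate,
and for $K\ge3$ without the supply condition we obtain uniqueness only until the
first corner.

Section~\ref{sec:main} contains the assumptions and statements.
Section~\ref{sec:apriori} provides weak solutions and their regularity.
Sections~\ref{sec:local}, \ref{sec:corner} and \ref{sec:hellinger} prove
Theorems~\ref{thm:local}, \ref{thm:corner} and \ref{thm:hellinger}, respectively,
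and Section~\ref{sec:strong} deduces strong well-posedness. Two tools from
stochastic calculus are collected in the appendix.

\section{Preliminaries and main results}\label{sec:main}

Write $I=(0,1)$, $H=L^2(I)$, $V=H^1(I)$ and $A=\frac12\Delta_N$. The norm of
$L^p(I)$, also for vector-valued functions, is $\|\cdot\|_p$, and
$\ip{\cdot}{\cdot}$ is the inner product of $H$. Let $\cC_+$ be the set of
continuous maps $\bar I\to\R_+^K$, with the uniform metric. The semigroup
$P_t=e^{tA}$ has a smooth symmetric Markov kernel, bounded by $Ct^{-1/2}$ for
$t\le1$. Hence
\begin{equation}\label{eq:smoothing}
 \|P_tf\|_2\le Ct^{-1/4}\|f\|_1,\qquad 0<t\le1 .
\end{equation}
A \emph{cutoff} is a smooth function $\bar I\to[0,1]$ that is constant near each
endpoint. The covariance kernels of the noise are
\[
 \cK_i(x,y)=\sum_{m\ge1}\sigma_{im}(x)\sigma_{im}(y),\qquad
 \lambda_i(x)=\sum_{m\ge1}\sigma_{im}(x)^2 .
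\]
Throughout the paper we assume that $\Lambda=\max_i\|\lambda_i\|_\infty$ is
finite.

\begin{assumption}\label{ass:basic}
We have $K\ge2$ and $q_{ij},\theta_i\in L^\infty(I)$, with $\theta_i\ge0$ and with
$q_{ij}\ge0$ for $i\ne j$. The initial state $u_0\in\cC_+$ is deterministic.
\end{assumption}

These standing hypotheses are weaker than those of \cite{XX}, where $u_0\in V^K$
and $\sum_m\|\sigma_{im}\|_\infty^2<\infty$. The next three assumptions are
imposed only where they are named.

\begin{assumption}[Critical gap]\label{ass:critical}
For each $i$, $q_{i,i+1}\ge\lambda_i/4$ almost everywhere.
\end{assumption}

\begin{assumption}[Locally positive covariance]\label{ass:cov}
There are $\kappa_0,\ell>0$ such that $\cK_i(x,y)\ge\kappa_0$ for each $i$ and
almost all $(x,y)$ with $|x-y|\le\ell$.
\end{assumption}

\begin{assumption}[Supply]\label{ass:supply}
If a proper subset $Z$ of $\{1,\dots,K\}$ contains two cyclically consecutive
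indices, then there is an $i$ with
\[
 \{i,i+1\}\subset Z\qquad\text{and}\qquad
 \essinf_I\Bigl(\theta_i+\sum_{j\notin Z}q_{ij}\Bigr)>0 .
\]
\end{assumption}

\begin{remark}
Assumption~\ref{ass:cov} holds whenever the kernels are continuous on $\bar I^2$
and positive on the diagonal. Assumption~\ref{ass:supply} is empty for $K=2$. For
$K\ge3$ it holds if, for some $\delta>0$, all $\theta_i\ge\delta$, or all
$q_{i,i-1}\ge\delta$, or all $q_{i,i+2}\ge\delta$. In the last two cases, take the
first or the last pair in a maximal run of consecutive elements of $Z$. The
number $\delta$ may be arbitrarily small compared with the noise.
\end{remark}

It is convenient to view \eqref{eq:spde} as a case of
\begin{equation}\label{eq:general}
 \dd u_i=[Au_i+b_i(x,u)]\dd t+c_i(u)\sqrt{u_i}\sum_{m\ge1}\sigma_{im}\dd\beta_{im},
 \qquad i=1,\dots,K .
\end{equation}

\begin{assumption}\label{ass:general}
The functions $b_i:I\times\R_+^K\to\R$ and $c_i:\R_+^K\to\R_+$ are measurable. For
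each $R$ there is $C_R$ such that, for all $x\in I$ and $z,\tilde z\in[0,R]^K$,
\begin{gather*}
 |b_i(x,z)|\le C_R,\qquad |b_i(x,z)-b_i(x,\tilde z)|\le C_R|z-\tilde z|,\\
 |c_i(z)-c_i(\tilde z)|\le C_R\sum_j\bigl|\sqrt{z_j}-\sqrt{\tilde z_j}\bigr| .
\end{gather*}
In addition, $c_i$ is locally Lipschitz on $\{c_i>0\}$.
\end{assumption}

This covers \eqref{eq:spde}, where $c_i(z)=\sqrt{z_{i+1}}$. It also covers
$c_i=\sqrt{\gamma_i}$ and $c_i=(\gamma_i\sum_{j\in J_i}z_j)^{1/2}$, for positive
locally Lipschitz $\gamma_i$ and any sets $J_i$ of catalysts.

\begin{definition}\label{def:solution}
Let $T>0$. A \emph{solution} of \eqref{eq:spde} on $[0,T]$ is a nonnegative
adapted process with continuous $H^K$-valued paths such that, for all
$\varphi\in D(A)$ and all $i$,
\begin{align*}
 \ip{u_i(t)}{\varphi}=\ip{u_i(0)}{\varphi}
 &+\int_0^t\bigl[\ip{u_i}{A\varphi}+\ip{b_i(\cdot,u)}{\varphi}\bigr]\dd s\\
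 &+\sum_m\int_0^t\ip{\sigma_{im}c_i(u)\sqrt{u_i}}{\varphi}\dd\beta_{im}.
\end{align*}
The underlying filtration satisfies the usual conditions, and the $\beta_{im}$ are
independent Brownian motions for it. A \emph{continuous solution} of
\eqref{eq:general} satisfies the same identity and has continuous $\cC_+$-valued
paths. As in \cite{XX}, two solutions are \emph{synchronized} if they share the
filtration and the Brownian motions. A solution is \emph{strong} if it is adapted
to the completed filtration of these Brownian motions.
\end{definition}

The identity in the definition is equivalent to the mild formulation. The weak
variational solutions of \cite{XX} are solutions in this sense, and
Proposition~\ref{prop:weak} gives the converse.

A point $z\in\R_+^K$ is a \emph{corner} if $z_i=c_i(z)=0$ for some $i$. For
\eqref{eq:spde} this means $z_i=z_{i+1}=0$. For a continuous solution, define the
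stopping time
\[
 \zeta=\inf\{t\le T:\ u(t,x)\text{ is a corner for some }x\in\bar I\},
 \qquad\inf\emptyset=\infty .
\]
Finally, set
\[
 h(y,\tilde y)=(\sqrt y-\sqrt{\tilde y})^2,\qquad
 \cH(u,v)=\sum_i\int_Ih(u_i,v_i)\dd x,\qquad
 \bar q=\max_j\esssup_I\sum_iq_{ij}.
\]

\begin{theorem}[Uniqueness before the first corner]\label{thm:local}
Let Assumptions~\ref{ass:cov} and \ref{ass:general} hold. If $u$ and $v$ are
synchronized continuous solutions of \eqref{eq:general} with $u(0)=v(0)$, then
almost surely $u=v$ on $[0,\zeta\wedge T]$.
\end{theorem}

\begin{theorem}[Non-attainment of corners]\label{thm:corner}
Let Assumptions~\ref{ass:basic} and \ref{ass:supply} hold, and suppose that
\begin{equation}\label{eq:initial}
 u_{i,0}(x)+u_{i+1,0}(x)>0\qquad\text{for all $i$ and all }x\in\bar I .
\end{equation}
Then every solution of \eqref{eq:spde} satisfies $\zeta=\infty$ almost surely.
\end{theorem}

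\begin{theorem}[Hellinger stability at the critical gap]\label{thm:hellinger}
Let Assumptions~\ref{ass:basic} and \ref{ass:critical} hold. Synchronized
solutions of \eqref{eq:spde} with initial states $u_0,v_0\in\cC_+$ satisfy
\[
 \E\cH(u(t),v(t))\le e^{\bar qt}\,\cH(u_0,v_0),\qquad 0\le t\le T .
\]
\end{theorem}

The rate cannot be lowered in general. If $\theta=0$, all column sums equal
$\bar q$ and $v=0$, then equality holds.

\begin{theorem}[Strong well-posedness]\label{thm:main}
Let Assumption~\ref{ass:basic} hold, together with one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item Assumption~\ref{ass:critical};
\item Assumptions~\ref{ass:cov} and \ref{ass:supply}, and condition
\eqref{eq:initial}.
\end{enumerate}
Then pathwise uniqueness holds for \eqref{eq:spde}, and every family
$(\beta_{im})$ of independent Brownian motions drives a global strong solution.
This solution has continuous $\cC_+$-valued paths, and for all $T>0$ and $p\ge1$,
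\begin{equation}\label{eq:energy}
 \E\sup_{t\le T}\|u(t)\|_2^{2p}
 +\E\Bigl(\int_0^T\|u(t)\|_{V^K}^2\dd t\Bigr)^p
 \le C_{p,T}\bigl(1+\|u_0\|_2^{2p}\bigr).
\end{equation}
\end{theorem}

In particular, for $K=2$ alternative (b) places no condition on the drift beyond
Assumption~\ref{ass:basic}.

\begin{corollary}[Spaceless systems]\label{cor:sde}
Let $b_i$ and $\gamma_i>0$ be locally Lipschitz on $\R_+^K$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Pathwise uniqueness holds for nonnegative solutions of \eqref{eq:sde-smc},
from every initial point.
\item Suppose that $b_i(z)>0$ whenever $z_i=z_{i+1}=0$. Then pathwise uniqueness
holds for nonnegative solutions of \eqref{eq:sde-cyclic}, from every initial point
$z$ with $\prod_i(z_i+z_{i+1})>0$.
\end{enumerate}
\end{corollary}

\section{Weak existence and a priori estimates}\label{sec:apriori}

This section uses standard arguments and no relation between drift and
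covariance. The \emph{extended equation} is \eqref{eq:spde} with
$(u_i^+u_{i+1}^+)^{1/2}$ in place of $\sqrt{u_iu_{i+1}}$ and with no sign
restriction on $u$. For a process with values in $C(\bar I)^K$ we write
\[
 \tau_R=T\wedge\inf\{t:\|u(t)\|_\infty\ge R\},\qquad R>\|u_0\|_\infty .
\]

\begin{proposition}\label{prop:weak}
Under Assumption~\ref{ass:basic}, the extended equation has a solution on some
stochastic basis. Each of its solutions satisfies \eqref{eq:energy} and has
continuous $\cC_+$-valued paths. Almost surely, $u(t)$ is H\"older continuous of
order $1/4$ on $\bar I$ for every $t\in(0,T]$.
\end{proposition}

\begin{proof}
\emph{Step 1: existence.}
Let $G_i(z):\ell^2\to H$ map the $m$th basis vector to
$\sigma_{im}(z_i^+z_{i+1}^+)^{1/2}$. In Hilbert--Schmidt norm,
\[
 \|G_i(z)\|^2\le\Lambda\|z\|_2^2,\qquad
 \|G_i(z)-G_i(\tilde z)\|^2
 \le\Lambda\|z_i^+z_{i+1}^+-\tilde z_i^+\tilde z_{i+1}^+\|_1 .
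\]
So the diffusion coefficient, like the drift, is continuous on $H^K$ with linear
growth. A stochastic evolution equation with such coefficients and a compact
semigroup has a martingale solution with continuous paths
\cite{GG}, \cite[Theorem~8.1]{DPZ}.

\step{Step 2: energy.}
Let $u$ be any solution, and stop it when $\|u\|_2$ reaches a given level. Up to
that time $u$ solves a linear heat equation with bounded $H$-valued drift and
bounded Hilbert--Schmidt noise coefficient. It therefore agrees with the
variational solution of that equation, and It\^o's formula for the squared norm
applies \cite[Theorems~4.2.4 and 4.2.5]{PR}. For $Y=1+\|u\|_2^2$ it gives
\[
 \dd Y+\|\partial_xu\|_2^2\dd t\le CY\dd t+\dd M,\qquad
 \dd\langle M\rangle\le CY^2\dd t .
\]
It\^o's formula for $Y^p$, the Burkholder--Davis--Gundy (BDG) inequality and
Gronwall's lemma yield $\E\sup_{t\le T}Y^p\le C_{p,T}Y(0)^p$. Integrating the
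first inequality and using BDG once more bounds the gradient term. The constants
do not depend on the stopping level, so \eqref{eq:energy} follows.

\step{Step 3: spatial regularity.}
By factorization, the stochastic convolution of an integrand whose
Hilbert--Schmidt norm lies in $L^p(\Omega\times(0,T))$ has continuous paths in
$H^\alpha(I)$, provided $0<\alpha<1$ and $p>2/(1-\alpha)$; see
\cite[Theorem~5.10]{DPZ} and \cite[Lemma~A.1]{XX}. Take $\alpha=3/4$ and $p=10$.
The convolution of the drift is also continuous in $H^{3/4}$, because $P_t$ maps
$H$ to $H^{3/4}$ with norm at most $C_Tt^{-3/8}$. The term $P_tu_0$ is continuous
in $C(\bar I)^K$, and is smooth in $x$ for $t>0$. Since
$H^{3/4}(I)\subset C^{1/4}(\bar I)$, the regularity statements follow.

\step{Step 4: nonnegativity.}
Apply Lemma~\ref{lem:ito} to $u_i$ up to $\tau_R$, with $\phi=1$ and
$f(y)=(y^-)^3$. The noise coefficient vanishes where $u_i\le0$, while $f'$ and
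$f''$ vanish where $u_i\ge0$. The sign conditions give
\[
 f'(u_i)\Bigl(\sum_jq_{ij}u_j+\theta_i\Bigr)
 \le C(u_i^-)^2\sum_ju_j^-\le C\sum_jf(u_j).
\]
Summing over $i$ and using Gronwall's lemma shows that $u\ge0$ on $[0,\tau_R]$.
Let $R\to\infty$.
\end{proof}

\section{An adapted distance and local pathwise uniqueness}\label{sec:local}

For $0<\eps\le1$, $\mu>0$ and $y,\tilde y\ge0$, define
\begin{equation}\label{eq:F}
 F(y,\tilde y,\mu)=\sqrt{(y-\tilde y)^2+\mu^2(y+\tilde y+\eps)^2}.
\end{equation}
This function is smooth. It is convex in $(y,\tilde y)$, being the Euclidean norm
of an affine map. The symbols $\nabla$ and $\nabla^2$ refer to these two
variables. The first lemma contains all the algebra of the uniqueness proof.

\begin{lemma}[Pointwise estimates]\label{lem:pointwise}
Let $R\ge1$, let $y,\tilde y,c,\tilde c\in[0,R]$, and let $\mu\in(0,R]$. Put
\[
 w=y-\tilde y,\qquad g=\sqrt y-\sqrt{\tilde y},\qquad
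 a=(c\sqrt y,\tilde c\sqrt{\tilde y}).
\]
There is a constant $C$, depending only on $R$, such that for all real
$b,\tilde b$,
\begin{gather}
 F\le C(|w|+\mu),\qquad 0\le\partial_\mu F\le C,\qquad
 |\nabla F\cdot(b,\tilde b)|\le|b-\tilde b|+\mu|b+\tilde b|,\label{eq:F1}\\
 \nabla^2F[a,a]\le C\Bigl(\mu+\frac{(c-\tilde c)^2}{\mu}
   +\one_{\{0<y+\tilde y<\eps\}}\Bigr),\label{eq:F2}\\
 \bigl|\nabla F\cdot a-c|g|\bigr|
 \le C\bigl(\mu+|c-\tilde c|+\sqrt\eps\bigr).\label{eq:F3}
\end{gather}
\end{lemma}

\begin{proof}
Write $S=y+\tilde y+\eps$, so that $\max(|w|,\mu S)\le F\le|w|+\mu S$. The formulas
\[
 \partial_\mu F=\frac{\mu S^2}{F},\qquad
 \nabla F\cdot(b,\tilde b)=\frac{w(b-\tilde b)+\mu^2S(b+\tilde b)}{F}
\]
give \eqref{eq:F1}. Let $a_\pm=c\sqrt y\pm\tilde c\sqrt{\tilde y}$. Then
\begin{equation}\label{eq:apm}
 a_-=cg+(c-\tilde c)\sqrt{\tilde y},\qquad a_+^2\le2R^2S .
\end{equation}
We shall also use
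\begin{equation}\label{eq:gw}
 g^2\le|w|\quad\text{always},\qquad
 g^2\le\frac{w^2}{y+\tilde y}\le\frac{2w^2}{S}\quad\text{if }y+\tilde y\ge\eps .
\end{equation}

The second derivative of the Euclidean norm at $(w,\mu S)$ in the direction
$(a_-,\mu a_+)$ is
\[
 \nabla^2F[a,a]=\frac{\mu^2(Sa_--wa_+)^2}{F^3}
 \le\frac{3\mu^2}{F^3}\bigl(R^2S^2g^2+S^3(c-\tilde c)^2+2R^2Sw^2\bigr).
\]
Since $F^3\ge\mu^3S^3$ and $F^3\ge\mu Sw^2$, we have $\mu^2S^3/F^3\le1/\mu$ and
$\mu^2Sw^2/F^3\le\mu$. It remains to bound $\mu^2S^2g^2/F^3$. By \eqref{eq:gw},
this is at most $2\mu$ if $y+\tilde y\ge\eps$, and at most $\mu^2S^2|w|/F^3\le1$
in any case. It vanishes if $y=\tilde y=0$. This proves \eqref{eq:F2}.

The numbers $w$ and $g$ have the same sign. Thus \eqref{eq:apm} gives
\[
 \nabla F\cdot a-c|g|=-c\Bigl(1-\frac{|w|}F\Bigr)|g|
 +\frac wF(c-\tilde c)\sqrt{\tilde y}+\frac{\mu S}F\,\mu a_+ .
\]
The last two terms are bounded by $C|c-\tilde c|$ and $C\mu$. If
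$y+\tilde y\ge\eps$, then
\[
 \Bigl(1-\frac{|w|}F\Bigr)|g|\le\frac{\mu S}{F}\,|w|\sqrt{2/S}\le\mu\sqrt{2S}.
\]
Otherwise $|g|\le\sqrt\eps$. This proves \eqref{eq:F3}.
\end{proof}

In the rest of this section Assumptions~\ref{ass:cov} and \ref{ass:general} are in
force. For $f\in L^1(I)$, introduce the seminorm
\[
 [f]_i=\Bigl(\sum_m\ip{\sigma_{im}}{f}^2\Bigr)^{1/2}
 =\Bigl(\int_I\!\int_I\cK_i(x,y)f(x)f(y)\dd x\dd y\Bigr)^{1/2}.
\]
Minkowski's inequality gives
\begin{equation}\label{eq:upper}
 [f]_i^2\le\sum_m\|\sigma_{im}f\|_1^2\le\Lambda\|f\|_1^2 ,
\end{equation}
and Assumption~\ref{ass:cov} gives
\begin{equation}\label{eq:lower}
 [f]_i^2\ge\kappa_0\|f\|_1^2\qquad
 \text{if $f\ge0$ and $\supp f$ has diameter at most $\ell$.}
\end{equation}

Next we divide the interval according to whether the reactant or the catalyst is
positive. Let $B(\xi,r)$ denote the closed ball in $\cC_+$.

\begin{lemma}[Spatial localization]\label{lem:cover}
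Suppose that $\xi\in\cC_+$ takes no corner value. There are $r,\kappa,L>0$ and
finite families $\Psi_1,\dots,\Psi_K$ of cutoffs, with supports of diameter at most
$\ell$, such that $\sum_{\phi\in\Psi_i}\phi\ge1$ for each $i$ and every
$\phi\in\Psi_i$ is of one of two types:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $z_i\ge\kappa$ on $\supp\phi$, for all $z\in B(\xi,r)$;
\item $c_i(z)\ge\kappa$ and $|c_i(z)-c_i(\tilde z)|\le L|z-\tilde z|$ on
$\supp\phi$, for all $z,\tilde z\in B(\xi,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$ and $x_0\in\bar I$. On some ball in $\R_+^K$ with center $\xi(x_0)$ and
radius $2r_0$, either the $i$th coordinate is bounded away from zero, or $c_i$ is
Lipschitz and bounded away from zero. Choose a cutoff that equals one near $x_0$,
with support of diameter at most $\ell$ inside $\{|\xi-\xi(x_0)|<r_0\}$. Finitely
many of these neighborhoods cover $\bar I$. Let $r$ be the smallest of the radii
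$r_0$ that occur.
\end{proof}

\begin{proposition}[Short-time uniqueness]\label{prop:short}
For $\xi$ and $r$ as in Lemma~\ref{lem:cover}, there is $t_0\in(0,1]$ with the
following property. Let $u,v$ be synchronized continuous solutions of
\eqref{eq:general} up to a stopping time $\rho\le t_0$, with the same, possibly
random, initial state. If both stay in $B(\xi,r)$ on $[0,\rho]$, then almost surely
$u=v$ on $[0,\rho]$.
\end{proposition}

\begin{proof}
Let $t_0\le1$ be arbitrary for now. Constants may depend on $\xi$, on the objects
in Lemma~\ref{lem:cover} and on the coefficients, but not on $t_0$, $\eps$, $\rho$
or the solutions. Put $w=u-v$, $g_i=\sqrt{u_i}-\sqrt{v_i}$, and
\[
 \cD_t=\Bigl(\int_0^{t\wedge\rho}\|w\|_2^2\dd s\Bigr)^{1/2},\qquad
 \cG_t=\Bigl(\int_0^{t\wedge\rho}\|g\|_1^2\dd s\Bigr)^{1/2}.
\]
Both processes are bounded, continuous and nondecreasing.

\step{Step 1: the heat semigroup bounds $\cD$ by $\cG$.}
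Set
\[
 d_i=b_i(\cdot,u)-b_i(\cdot,v),\qquad n_i=c_i(u)\sqrt{u_i}-c_i(v)\sqrt{v_i}.
\]
By Assumption~\ref{ass:general}, $|d_i|+|n_i|\le C|g|$ on $[0,\rho]$. Let
$\tau\le\rho$ be a stopping time. For fixed $t$, almost surely on $\{t\le\tau\}$,
\[
 w_i(t)=\int_0^t\one_{\{s\le\tau\}}P_{t-s}d_i\dd s
 +\sum_m\int_0^t\one_{\{s\le\tau\}}P_{t-s}(\sigma_{im}n_i)\dd\beta_{im}.
\]
Use Cauchy--Schwarz on the first integral and the It\^o isometry on the second.
With \eqref{eq:smoothing} and \eqref{eq:upper} this gives
\[
 \E\bigl[\one_{\{t\le\tau\}}\|w(t)\|_2^2\bigr]
 \le C\,\E\int_0^t(t-s)^{-1/2}\one_{\{s\le\tau\}}\|g(s)\|_1^2\dd s .
\]
Integration over $t\in[0,t_0]$ yields $\E\cD_\tau^2\le Ct_0^{1/2}\E\cG_\tau^2$. As
$\tau$ is arbitrary, Lemma~\ref{lem:lenglart} with exponent $1/4$ gives
\begin{equation}\label{eq:DG}
 \E\cD_\rho^{1/2}\le Ct_0^{1/8}\,\E\cG_\rho^{1/2}.
\end{equation}

\step{Step 2: the drift of the adapted distance.}
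Fix $i$ and a cutoff $\phi\in\Psi_i$ of type (II). For $0<\eps\le1$ define
\[
 \mu_t=(\eps^2+\cD_t^2)^{1/2},\qquad
 N_t=\int_0^{t\wedge\rho}\!\int_I\one_{\{0<u_i+v_i<\eps\}}\dd x\dd s .
\]
Then $\eps\le\mu\le C$, and before time $\rho$,
\begin{equation}\label{eq:mudot}
 \frac{\|w\|_2^2}{\mu}=2\dot\mu,\qquad \|w\|_1\le\|w\|_2\le\mu+\dot\mu .
\end{equation}
Let $a=(c_i(u)\sqrt{u_i},c_i(v)\sqrt{v_i})$, and evaluate $F$ and its derivatives
at $(u_i,v_i,\mu)$. Lemma~\ref{lem:ito} gives, for $t\le\rho$,
\begin{equation}\label{eq:itoF}
 0\le\ip{\phi}{F}(t)\le\ip{\phi}{F}(0)+\int_0^tJ_s\dd s+M_t,
\end{equation}
where
\begin{align*}
 J&=\ip{A\phi}{F}+\Bigl\langle\phi,\ \dot\mu\,\partial_\mu F
   +\nabla F\cdot\bigl(b_i(\cdot,u),b_i(\cdot,v)\bigr)
   +\tfrac12\lambda_i\nabla^2F[a,a]\Bigr\rangle,\\
 M_t&=\sum_m\int_0^{t\wedge\rho}\ip{\sigma_{im}}{\phi\,\nabla F\cdot a}\dd\beta_{im}.
\end{align*}
By \eqref{eq:F1}, the terms of $J$ other than the Hessian term total at most
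$C(\|w\|_1+\mu+\dot\mu)$. On $\supp\phi$ we have $|c_i(u)-c_i(v)|\le L|w|$, so
\eqref{eq:F2} bounds the Hessian term by $C(\mu+\|w\|_2^2/\mu+\dot N)$. Hence
\eqref{eq:mudot} yields
\[
 J\le C(\mu+\dot\mu+\dot N).
\]
Also $\ip{\phi}{F}(0)\le C\eps$, because $w(0)=0$ and $\mu_0=\eps$. Since $\mu$ is
nondecreasing and $t_0\le1$, we conclude from \eqref{eq:itoF} that
\begin{equation}\label{eq:onesided}
 M_t+Y_t\ge0\quad\text{for all }t\ge0,\qquad\text{where }Y_t=C(\mu_t+N_t).
\end{equation}

\step{Step 3: the quadratic variation.}
The martingale $M$ has bounded quadratic variation. Thus
$\E(M_\tau+Y_\tau)=\E Y_\tau$ for every bounded stopping time $\tau$. By
\eqref{eq:onesided} and Lemma~\ref{lem:lenglart},
\[
 \E\sup_t(M_t+Y_t)^{1/2}\le3\,\E Y_\rho^{1/2}.
\]
Moreover $|M|\le\max(M+Y,Y)$. The BDG inequality, which holds for continuous
martingales with every positive exponent \cite[Theorem~IV.4.1]{RY}, now gives
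\begin{equation}\label{eq:bracket}
 \E\Bigl(\int_0^\rho[\phi\,\nabla F\cdot a]_i^2\dd s\Bigr)^{1/4}
 =\E\langle M\rangle_\rho^{1/4}\le C\,\E\sup_t|M_t|^{1/2}
 \le C\,\E(\mu_\rho+N_\rho)^{1/2}.
\end{equation}

\step{Step 4: the bracket bounds the difference of the square roots.}
The function $\phi\,c_i(u)|g_i|$ is at least $\kappa\phi|g_i|\ge0$, and its support
has diameter at most $\ell$. Apply \eqref{eq:lower}, and then \eqref{eq:F3} and
\eqref{eq:upper}:
\[
 \kappa\sqrt{\kappa_0}\,\ip{\phi}{|g_i|}\le\bigl[\phi\,c_i(u)|g_i|\bigr]_i
 \le[\phi\,\nabla F\cdot a]_i+C\bigl(\mu+\|w\|_2+\sqrt\eps\bigr).
\]
Take the norm in $L^2(0,\rho)$, then the square root and the expectation. Since
$\cD_\rho\le\mu_\rho$, estimate \eqref{eq:bracket} gives
\[
 \E\Bigl(\int_0^\rho\ip{\phi}{|g_i|}^2\dd s\Bigr)^{1/4}
 \le C\,\E\bigl(\mu_\rho+N_\rho+\sqrt\eps\bigr)^{1/2}.
\]
The left side does not depend on $\eps$. As $\eps\downarrow0$ we have
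$\mu_\rho\to\cD_\rho$ and $N_\rho\to0$, both boundedly. Therefore
\begin{equation}\label{eq:onecutoff}
 \E\Bigl(\int_0^\rho\ip{\phi}{|g_i|}^2\dd s\Bigr)^{1/4}\le C\,\E\cD_\rho^{1/2}.
\end{equation}

\step{Step 5: conclusion.}
If $\phi\in\Psi_i$ is of type (I), then $|g_i|\le\kappa^{-1/2}|w_i|$ on its
support, and \eqref{eq:onecutoff} is immediate. Since
$\|g\|_1\le\sum_i\sum_{\phi\in\Psi_i}\ip{\phi}{|g_i|}$, summation gives
$\E\cG_\rho^{1/2}\le C\E\cD_\rho^{1/2}$. Combined with \eqref{eq:DG}, this reads
\[
 \E\cD_\rho^{1/2}\le Ct_0^{1/8}\,\E\cD_\rho^{1/2}<\infty .
\]
Choose $t_0$ so that $Ct_0^{1/8}<1$. Then $\cD_\rho=0$ almost surely, and
continuity completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\tau=T\wedge\inf\{t:u(t)\ne v(t)\}$, so that $u(\tau)=v(\tau)$. Suppose that
$\Prob(\tau<\zeta\wedge T)>0$. On this event $u(\tau)$ takes no corner value. By
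separability, the corner-free elements of $\cC_+$ are covered by countably many
open balls, with centers $\xi$ and radii $r=r(\xi)$ as in Lemma~\ref{lem:cover}.
For one of these balls, the event
\[
 \Omega_0=\{\tau<\zeta\wedge T,\ \|u(\tau)-\xi\|_\infty<r\}\in\cF_\tau
\]
has positive probability.

Under $\Prob(\,\cdot\mid\Omega_0)$, the processes
$\beta_{im}(\tau+\cdot)-\beta_{im}(\tau)$ are independent Brownian motions for
$(\cF_{\tau+t})$. They drive the two solutions $u(\tau+\cdot)$ and $v(\tau+\cdot)$.
Let $\rho$ be the minimum of $t_0$, $T-\tau$, and the first time at which one of
these solutions is at distance $r$ from $\xi$. Then $\rho>0$, and
Proposition~\ref{prop:short} gives $u=v$ on $[\tau,\tau+\rho]$ almost surely on
$\Omega_0$. This contradicts the definition of $\tau$.
\end{proof}

\section{Non-attainment of corners}\label{sec:corner}

We shall use the following observation twice. If $f\ge0$ is H\"older continuous of
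order $1/4$ on $\bar I$ and $f(x_0)=0$, then $f^{-4}\ge C^{-1}|x-x_0|^{-1}$.
Consequently,
\begin{equation}\label{eq:diverge}
 \int_Uf^{-4}\dd x=\infty\qquad
 \text{for every neighborhood $U$ of $x_0$ in $\bar I$.}
\end{equation}

Under Assumption~\ref{ass:general}, the function
$\underline b_i(z)=\essinf_xb_i(x,z)$ is continuous. By continuity in $z$, the
inequality $b_i(x,z)\ge\underline b_i(z)$ holds for all $z$ when $x$ is outside a
single null set. The next lemma is a rough form of Feller's boundary test.

\begin{lemma}[Zeros require a small drift]\label{lem:feller}
Let Assumption~\ref{ass:general} hold. Let $u$ be a continuous solution of
\eqref{eq:general} such that, almost surely, $u(t)$ is H\"older continuous of order
$1/4$ for every $t>0$. Let $\tau$ be a stopping time. Then, almost surely on
$\{0<\tau\le T\}$, for all $i$ and all $x\in\bar I$,
\[
 u_i(\tau,x)=0\quad\Longrightarrow\quad
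 4\,\underline b_i(u(\tau,x))\le10\Lambda\,c_i(u(\tau,x))^2 .
\]
\end{lemma}

\begin{proof}
Put $\Theta_i=4\underline b_i-10\Lambda c_i^2$. Fix $i$, numbers $s\in(0,T)$ and
$\kappa,R>0$, and a cutoff $\psi$. Define
\[
 \rho=\tau\wedge T\wedge\inf\Bigl\{t\ge s:\ \|u(t)\|_\infty\ge R\ \text{ or }\
 \min_{x\in\supp\psi}\Theta_i(u(t,x))\le\kappa\Bigr\}.
\]
Condition on $\{\rho>s\}\in\cF_s$, if this event has positive probability. Apply
Lemma~\ref{lem:ito} to $u_i$ on $[s,\rho]$, with
\[
 \phi=\psi^{10},\qquad \mu_t=t-s,\qquad f(y,\mu)=\mu^5(y+\eta)^{-4},\qquad\eta>0 .
\]
Write $Y=\mu\psi^2/(u_i+\eta)$. Since $|A\phi|\le C\psi^8$,
\[
 fA\phi+\phi\,\partial_\mu f\le CY^4 .
\]
The drift and the It\^o correction together contribute
\[
 \frac{\mu^5\psi^{10}}{(u_i+\eta)^5}
 \Bigl(-4b_i(\cdot,u)+10\lambda_ic_i(u)^2\frac{u_i}{u_i+\eta}\Bigr)\le-\kappa Y^5 .
\]
The function $CY^4-\kappa Y^5$ is bounded above on $\R_+$, by a constant
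independent of $\eta$, and $f=0$ at time $s$. Taking expectations and letting
$\eta\downarrow0$, we obtain
\begin{equation}\label{eq:negative}
 \int_I\psi^{10}u_i(\rho)^{-4}\dd x<\infty\qquad
 \text{almost surely on }\{\rho>s\}.
\end{equation}

Fix a countable family of cutoffs such that, for every $x\in\bar I$ and every
neighborhood $U$ of $x$, some member is supported in $U$ and equals one near $x$.
Outside one null set, \eqref{eq:negative} holds for all members of this family,
all $i$, and all rational $s,\kappa,R$. Suppose that $0<\tau\le T$,
$u_i(\tau,x)=0$ and $\Theta_i(u(\tau,x))>0$. By joint continuity of $u$, the
parameters can be chosen so that $s<\tau=\rho$ and $\psi=1$ near $x$. Then
\eqref{eq:negative} contradicts \eqref{eq:diverge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
Proposition~\ref{prop:weak} supplies the regularity needed in
Lemma~\ref{lem:feller}. Condition \eqref{eq:initial} and continuity give $\zeta>0$.

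\step{Step 1: the total density stays positive.}
The sum $\Sigma=\sum_iu_i$ solves a heat equation whose drift is at least
$-C_0\Sigma$ and whose noise has variance
$\sum_i\lambda_iu_iu_{i+1}\le\Lambda\Sigma^2$. Let $C_1=4C_0+10\Lambda$. Apply
Lemma~\ref{lem:ito} with $\phi=1$, $\mu_t=t$ and
$f(y,\mu)=e^{-C_1\mu}(y+\eta)^{-4}$. The resulting drift is nonpositive, so
\[
 \E\int_I\bigl(\Sigma(\zeta\wedge\tau_R)+\eta\bigr)^{-4}\dd x
 \le e^{C_1T}\int_I\Sigma(0)^{-4}\dd x<\infty .
\]
Let $\eta\downarrow0$, use \eqref{eq:diverge}, and let $R\to\infty$ through the
integers. It follows that, almost surely on $\{\zeta\le T\}$, the function
$\Sigma(\zeta)$ has no zero.

\step{Step 2: exclusion of the remaining corners.}
On $\{\zeta\le T\}$ there is, by compactness, a point $x$ such that $z=u(\zeta,x)$
is a corner. The set $Z=\{j:z_j=0\}$ contains two consecutive indices, and it is a
proper subset by Step~1. Take $i$ as in Assumption~\ref{ass:supply}. Then $z_i=0$
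and $c_i(z)=0$, whereas
\[
 \underline b_i(z)=\essinf_I\Bigl(\theta_i+\sum_{j\notin Z}q_{ij}z_j\Bigr)>0 .
\]
By Lemma~\ref{lem:feller} with $\tau=\zeta$, this has probability zero.
\end{proof}

\section{Hellinger geometry at the critical gap}\label{sec:hellinger}

In \cite{XX} the strict gap serves to absorb an error that arises from
regularizing $h$. We show that, in the limit, this error is carried by the set
where a coordinate is exactly zero, and that it vanishes there. In this section
$b_i(z)=\sum_jq_{ij}z_j+\theta_i$, and Assumptions~\ref{ass:basic} and
\ref{ass:critical} are in force.

\begin{lemma}[No catalyst on the zero set]\label{lem:zero}
Every solution of \eqref{eq:spde} satisfies $\lambda_iu_{i+1}\one_{\{u_i=0\}}=0$
for almost all $(\omega,t,x)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:ito}, with $\phi=1$ and $f(y)=\eta e^{-y/\eta}$, gives
\[
 \E\int_0^{\tau_R}\!\int_Ie^{-u_i/\eta}\,b_i(u)\dd x\dd t
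 \le\eta+\frac{\Lambda R}2\,\E\int_0^{\tau_R}\!\int_I
 \frac{u_i}\eta e^{-u_i/\eta}\dd x\dd t .
\]
Let $\eta\downarrow0$. By bounded convergence the right side tends to zero, and the
left side tends to the integral of $b_i(u)\one_{\{u_i=0\}}$. On $\{u_i=0\}$ we have
$b_i(u)\ge q_{i,i+1}u_{i+1}\ge\lambda_iu_{i+1}/4$. Since $R$ is arbitrary, the claim
follows.
\end{proof}

Following \cite{XX}, let $h_\eta(y,\tilde y)=h(y+\eta,\tilde y+\eta)$ for
$0<\eta\le1$. This is a smooth convex function on $\R_+^2$.

\begin{lemma}[Row inequality]\label{lem:row}
Let $z,\tilde z\in[0,R]^K$, and put
\[
 a=\bigl(\sqrt{z_iz_{i+1}},\sqrt{\tilde z_i\tilde z_{i+1}}\bigr),\qquad
 \alpha=\sqrt{\frac{z_i}{z_i+\eta}},\qquad
 \tilde\alpha=\sqrt{\frac{\tilde z_i}{\tilde z_i+\eta}} .
\]
With the derivatives evaluated at $(z_i,\tilde z_i)$, for almost every $x$,
\begin{align*}
 &\nabla h_\eta\cdot(b_i(z),b_i(\tilde z))+\tfrac12\lambda_i\nabla^2h_\eta[a,a]\\
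 &\qquad\le\sum_jq_{ij}h(z_j,\tilde z_j)+C_R\sqrt\eta
 +\tfrac12\lambda_i(1-\alpha\tilde\alpha)\sqrt{z_{i+1}\tilde z_{i+1}} .
\end{align*}
\end{lemma}

\begin{proof}
Let $r=\sqrt{(\tilde z_i+\eta)/(z_i+\eta)}$, so that $\nabla h_\eta=(1-r,1-1/r)$.
Set $U_j=\sqrt{rz_j}$ and $\tilde U_j=\sqrt{\tilde z_j/r}$. Direct calculation, as
in \cite[Section~5]{XX}, gives
\begin{align*}
 \nabla h_\eta\cdot(1,1)&=2-r-1/r\le0,\\
 \nabla h_\eta\cdot(z_i,\tilde z_i)&=h_\eta(z_i,\tilde z_i)+\eta(r+1/r-2),\\
 \nabla h_\eta\cdot(z_j,\tilde z_j)&=h(z_j,\tilde z_j)-(U_j-\tilde U_j)^2,\\
 \nabla^2h_\eta[a,a]&=\tfrac12(\alpha U_{i+1}-\tilde\alpha\tilde U_{i+1})^2 .
\end{align*}
The first line disposes of immigration. The second differs from
$h(z_i,\tilde z_i)$ by at most $C_R\sqrt\eta$. We use the third for $j\ne i$,
discarding the square unless $j=i+1$. Since $0\le\alpha,\tilde\alpha\le1$,
\[
 (\alpha U_{i+1}-\tilde\alpha\tilde U_{i+1})^2
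 \le(U_{i+1}-\tilde U_{i+1})^2+2(1-\alpha\tilde\alpha)U_{i+1}\tilde U_{i+1},
\]
and $U_{i+1}\tilde U_{i+1}=\sqrt{z_{i+1}\tilde z_{i+1}}$. The total coefficient of
$(U_{i+1}-\tilde U_{i+1})^2$ is therefore $\lambda_i/4-q_{i,i+1}\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hellinger}]
Fix $t\le T$ and $R>\|u_0\|_\infty\vee\|v_0\|_\infty$. Let $\rho$ be the minimum of
$t$ and the times $\tau_R$ for $u$ and for $v$. Apply Lemma~\ref{lem:ito} to
$(u_i,v_i)$, with $\phi=1$, $\mu_s=s$ and $f=e^{-\bar q\mu}h_\eta$. Sum over $i$,
take expectations, and use Lemma~\ref{lem:row}. As $\eta\downarrow0$, the last term
in that lemma converges boundedly to
\[
 \tfrac12\lambda_i\sqrt{u_{i+1}v_{i+1}}\,\one_{\{u_iv_i=0\}},
\]
which vanishes almost everywhere by Lemma~\ref{lem:zero}. We obtain
\[
 \E\bigl[e^{-\bar q\rho}\cH(u(\rho),v(\rho))\bigr]
 \le\cH(u_0,v_0)+\E\int_0^\rho e^{-\bar qs}\int_I
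 \sum_j\Bigl(\sum_iq_{ij}-\bar q\Bigr)h(u_j,v_j)\dd x\dd s .
\]
The last integrand is nonpositive. Let $R\to\infty$ and apply Fatou's lemma.
\end{proof}

\section{Construction of the strong solution}\label{sec:strong}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u,v$ be synchronized solutions on $[0,T]$ with initial state $u_0$. By
Proposition~\ref{prop:weak} they are continuous solutions. In case (a),
Theorem~\ref{thm:hellinger} gives $u(t)=v(t)$ almost surely for each $t$, and hence
for all $t$ simultaneously by continuity. In case (b), Theorem~\ref{thm:corner}
gives $\zeta=\infty$, and Theorem~\ref{thm:local} gives $u=v$ on $[0,T]$.

By Proposition~\ref{prop:weak}, the extended equation has a martingale solution,
and all its solutions are nonnegative. Pathwise uniqueness therefore holds for the
extended equation as well. We now use the Yamada--Watanabe theorem for mild
solutions \cite[Theorem~2]{Ond}: if a stochastic evolution equation has a
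martingale solution with continuous paths, and such solutions are pathwise unique,
then every driving Wiener process carries a solution adapted to its completed
filtration. By uniqueness, the strong solutions for $T=1,2,\dots$ are consistent
and define a global one. Its path regularity and \eqref{eq:energy} are contained in
Proposition~\ref{prop:weak}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sde}]
Take $\sigma_{i1}=1$ and $\sigma_{im}=0$ for $m\ge2$. Then $\cK_i=1$, and a
nonnegative solution of either SDE is a continuous solution of \eqref{eq:general}
that does not depend on $x$. In (i), $c_i=\sqrt{\gamma_i}$ is positive, so there are
no corners. In (ii), $c_i(z)=\sqrt{\gamma_i(z)z_{i+1}}$ and $\zeta>0$, and
Lemma~\ref{lem:feller} with $\tau=\zeta$ shows that $\zeta=\infty$. In both cases
Theorem~\ref{thm:local} applies.
\end{proof}

\appendix
\section{A convex It\^o inequality and a domination lemma}

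All functionals used above are convex in the state. For such functionals an
inequality is enough, and its proof needs no spatial derivatives of the solution.

\begin{lemma}[Convex It\^o inequality]\label{lem:ito}
Let $\rho$ be a bounded stopping time and let $(\beta_k)$ be a countable family of
independent Brownian motions. Let $X$ be adapted, with continuous paths in
$C(\bar I)^n$, and suppose that on $[0,\rho]$
\[
 \dd X=(AX+B)\dd t+\sum_ka_k\dd\beta_k
\]
when tested against $D(A)$. Assume that the following hold on $[0,\rho]$, with
deterministic sets and bounds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ takes values in a compact convex set $\mathcal Q\subset\R^n$;
\item $B$ and $a_k$ are progressively measurable, and $|B|+\sum_k|a_k|^2$ is
bounded;
\item $\mu$ is an adapted absolutely continuous process with values in a compact
interval $\mathcal J$, and $\dot\mu$ is bounded.
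\end{enumerate}
Let $f(y,\mu)$ be of class $C^2$ near $\mathcal Q\times\mathcal J$, with Hessian in
$y$ positive semidefinite on $\mathcal Q\times\mathcal J$. Let
$\phi\in C^2(\bar I)$ be nonnegative, with $\phi'(0)=\phi'(1)=0$. Then, almost
surely, for all $t\le\rho$,
\begin{align*}
 \ip{\phi}{f}(t)\le\ip{\phi}{f}(0)
 &+\int_0^t\Bigl[\ip{A\phi}{f}+\Bigl\langle\phi,\ \dot\mu\,\partial_\mu f
   +\nabla f\cdot B+\frac12\sum_k\nabla^2f[a_k,a_k]\Bigr\rangle\Bigr]\dd s\\
 &+\sum_k\int_0^t\ip{\phi}{\nabla f\cdot a_k}\dd\beta_k ,
\end{align*}
where $f$ and its derivatives are evaluated at $(X,\mu)$. The last term, stopped at
$\rho$, is a martingale with bounded quadratic variation.
\end{lemma}

\begin{proof}
Let $X^\delta=P_\delta X$. Since $P_\delta$ is Markov, $X^\delta$ takes values in
$\mathcal Q$. It is smooth in $x$ and satisfies the Neumann condition. Testing the
equation against the heat kernel shows that, for each $x$, the process
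$X^\delta(\cdot,x)$ is a semimartingale with drift $AX^\delta+P_\delta B$ and noise
coefficients $P_\delta a_k$.

Apply the finite-dimensional It\^o formula to $f(X^\delta(t,x),\mu_t)$, multiply by
$\phi(x)$, and integrate in $x$. The integrands are bounded, so the stochastic
Fubini theorem applies. By convexity,
\[
 \nabla f(X^\delta,\mu)\cdot AX^\delta
 =A\bigl(f(X^\delta,\mu)\bigr)
 -\tfrac12\nabla^2f[\partial_xX^\delta,\partial_xX^\delta]
 \le A\bigl(f(X^\delta,\mu)\bigr).
\]
Both $\phi$ and $f(X^\delta,\mu)$ satisfy the Neumann condition, so $A$ can be moved
onto $\phi$. This proves the inequality for $(X^\delta,P_\delta B,P_\delta a_k)$.

As $\delta\downarrow0$, for almost all $(\omega,s)$ with $s\le\rho$, we have
$X^\delta\to X$ uniformly in $x$, $P_\delta B\to B$ in $L^2(I)$, and
$(P_\delta a_k)_k\to(a_k)_k$ in $L^2(I;\ell^2)$. By Jensen's inequality, the bound in
(ii) holds uniformly in $\delta$. Dominated convergence and the It\^o isometry give
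the inequality at $t\wedge\rho$ for each fixed $t$. Both sides are continuous in
$t$, so it holds for all $t$ simultaneously.
\end{proof}

The second tool is Lenglart's inequality; see \cite{Len} or
\cite[Proposition~IV.4.7]{RY}.

\begin{lemma}[Domination]\label{lem:lenglart}
Let $X$ and $Y$ be nonnegative continuous adapted processes. Suppose that $Y$ is
nondecreasing, $Y_0$ is deterministic, and $\E X_\tau\le\E Y_\tau$ for every bounded
stopping time $\tau$. Then, for $0<p<1$,
\[
 \E\sup_{t\ge0}X_t^p\le\frac{2-p}{1-p}\,\E Y_\infty^p .
\]
\end{lemma}

\begin{thebibliography}{99}

\bibitem{ABBP} S.~R. Athreya, M.~T. Barlow, R.~F. Bass and E.~A. Perkins,
Degenerate stochastic differential equations and super-Markov chains,
\emph{Probab. Theory Related Fields} 123 (2002), 484--520.

\bibitem{BP} R.~F. Bass and E.~A. Perkins, Degenerate stochastic differential
equations with H\"older continuous coefficients and super-Markov chains,
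\emph{Trans. Amer. Math. Soc.} 355 (2003), 373--405.

\bibitem{BF} F. Bernis and A. Friedman, Higher order nonlinear degenerate parabolic
equations, \emph{J. Differential Equations} 83 (1990), 179--206.

\bibitem{DPZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite
Dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{DFX} D.~A. Dawson, K. Fleischmann and J. Xiong, Strong uniqueness for
cyclically symbiotic branching diffusions, \emph{Statist. Probab. Lett.} 73 (2005),
251--257.

\bibitem{DP98} D.~A. Dawson and E.~A. Perkins, Long-time behavior and coexistence in
a mutually catalytic branching model, \emph{Ann. Probab.} 26 (1998), 1088--1138.

\bibitem{DP06} D.~A. Dawson and E.~A. Perkins, On the uniqueness problem for
catalytic branching networks and other singular diffusions, \emph{Illinois J. Math.}
50 (2006), 323--383.

\bibitem{DeB} D. DeBlassie, Uniqueness for diffusions degenerating at the boundary of
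a smooth bounded set, \emph{Ann. Probab.} 32 (2004), 3167--3190.

\bibitem{FX} K. Fleischmann and J. Xiong, A cyclically catalytic super-Brownian
motion, \emph{Ann. Probab.} 29 (2001), 820--861.

\bibitem{GG} D. Gatarek and B. Goldys, On weak solutions of stochastic equations in
Hilbert spaces, \emph{Stochastics Stochastics Rep.} 46 (1994), 41--51.

\bibitem{He} H. He, Strong uniqueness for a class of singular SDEs for catalytic
branching diffusions, \emph{Statist. Probab. Lett.} 79 (2009); arXiv:0809.1288.

\bibitem{Kliem} S. Kliem, Degenerate stochastic differential equations for catalytic
branching networks, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009);
arXiv:0802.0035.

\bibitem{Len} E. Lenglart, Relation de domination entre deux processus,
\emph{Ann. Inst. H. Poincar\'e Sect. B} 13 (1977), 171--179.

\bibitem{LS} P.-S. Li and Z. Sun, Pathwise nonuniqueness among nonnegative solutions
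to the density SPDE of super-Brownian motion, arXiv:2612.17220, 2026.

\bibitem{MPS} L. Mytnik, E. Perkins and A. Sturm, On pathwise uniqueness for
stochastic heat equations with non-Lipschitz coefficients, \emph{Ann. Probab.} 34
(2006), 1910--1959.

\bibitem{Ond} M. Ondrej\'at, Uniqueness for stochastic evolution equations in Banach
spaces, \emph{Dissertationes Math.} 426 (2004).

\bibitem{PR} C. Pr\'ev\^ot and M. R\"ockner, \emph{A Concise Course on Stochastic
Partial Differential Equations}, Lecture Notes in Math. 1905, Springer, 2007.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion},
3rd ed., Springer, 1999.

\bibitem{Sch} M. Scheutzow, A stochastic Gronwall lemma, \emph{Infin. Dimens. Anal.
Quantum Probab. Relat. Top.} 16 (2013), 1350019.

\bibitem{XX} J. Xiong and W. Xu, Strong well-posedness for cyclic catalytic
reaction--diffusion SPDEs with mutation and immigration, arXiv:2610.41400, 2026.

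\bibitem{XXsde} J. Xiong and W. Xu, Pathwise uniqueness for cyclically catalytic
branching diffusions, arXiv:2607.22220, 2026.

\bibitem{XXtwo} J. Xiong and W. Xu, work on pathwise uniqueness for the
two-dimensional mutually catalytic system, 2026, as described in the introductions of
\cite{XX} and \cite{XXsde}.

\bibitem{YW} T. Yamada and S. Watanabe, On the uniqueness of solutions of stochastic
differential equations, \emph{J. Math. Kyoto Univ.} 11 (1971), 155--167.

\end{thebibliography}
\end{document}
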